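\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\oc}{\overline{\mathbb C}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}

\begin{document}

\title[Equilibrium states for rational semigroups]{Equilibrium States for Arbitrary Finitely Generated Semigroups of Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the skew product of a finitely generated rational semigroup containing a map of degree at least two, with no further assumption on the semigroup. We prove that every H\"older potential has at most one ergodic equilibrium state of positive fiber entropy. An inequality between two pressures is necessary and sufficient for such a state to exist and be the only equilibrium state. Under this inequality the conformal measure is unique, correlations decay exponentially, the pressure is analytic, and the pointwise pressure is given by a variational formula.
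\end{abstract}
\maketitle

\section{Introduction}

A rational semigroup is a family $G$ of non-constant rational maps of the Riemann sphere $\oc$ that is closed under composition. Its Julia set $J(G)$ consists of the points having no neighborhood on which $G$ is normal. The subject goes back to Hinkkanen and Martin \cite{HM}. It links the iteration of one rational map with self-similar sets and with random complex dynamics.

Distances and derivatives on $\oc$ are spherical, and $A$ is the normalized area. Fix $G=\langle f_1,\dots,f_s\rangle$. Our only standing assumption is that \emph{some generator has degree at least two}. Let $\Sigma=\{1,\dots,s\}^{\mathbb N}$, with the shift $\sigma$ and the metric $d(\omega,\tau)=2^{-k}$, where $k$ is the length of the longest common prefix. Give $X=\Sigma\times\oc$ the maximum metric, and let $\pi_1,\pi_2$ be its projections. The skew product is
$$f:X\to X,\qquad f(\omega,z)=(\sigma\omega,f_{\omega_1}(z)).$$
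For a word $\omega$ of length $|\omega|=n$, put $f_\omega=f_{\omega_n}\circ\dots\circ f_{\omega_1}$, and let $[\omega]\subset X$ be the set of points whose symbol sequence begins with $\omega$. We write $|f'|(\omega,z)=|f_{\omega_1}'(z)|$, and $\deg f(\omega,z)$ for the local degree of $f_{\omega_1}$ at $z$. Put $N=\sum_j\deg f_j$ and $L=\sup|f'|>1$.

For $\omega\in\Sigma$, let $J_\omega$ be the non-normality set of the sequence $(f_{\omega_1\dots\omega_n})_n$. The closure $J(f)$ of $\bigcup_\omega\{\omega\}\times J_\omega$ is completely invariant under the open map $f$ \cite[Proposition 3.2]{S1}.

Let $\psi:J(f)\to\mathbb R$ be continuous, with Birkhoff sums $S_n\psi$ and topological pressure $P(\psi)$. An equilibrium state is an invariant probability measure $\mu$ with $h_\mu(f)+\int\psi\,d\mu=P(\psi)$. A probability measure $m$ on $J(f)$ is $\exp(P(\psi)-\psi)$-conformal \cite{DU1} if $m(f(B))=\int_Be^{P(\psi)-\psi}dm$ for every Borel set $B$ on which $f$ is injective. The Perron-Frobenius operator and the pointwise pressure are
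$$\cL_\psi g(x)=\sum_{y\in f^{-1}(x)}e^{\psi(y)}g(y),\qquad
P^p(\psi)=\sup_{x\in J(f)}\limsup_{n\to\infty}\frac1n\log\cL_\psi^n\one(x).$$
Sums over preimages always count multiplicities.

Sumi and Urba\'nski \cite{SU} consider the following conditions.
\begin{itemize}
\item[(E1)] $G$ has an element of degree at least two, and the inverses of its M\"obius elements form a normal family near $J(G)$.
\item[(E2)] Only finitely many critical points of $f$ lie in $J(f)$.
\item[(E3)] No superattracting cycle of $f$ lies in $J(f)$.
\end{itemize}
Under (E1)--(E3), for H\"older $\psi$ with $P^p(\psi)>\sup\psi+\log s$, they prove that the equilibrium state and the conformal measure exist and are unique, and that $\frac1n\log\cL_\psi^n\one\to P(\psi)$ at every point of $J(f)$.

Other results for semigroups concern the measure of maximal entropy \cite{S1}, expanding semigroups \cite{S2}, and geometric potentials for a class of semi-hyperbolic semigroups \cite{ASU}. Simmons \cite{Si} treats the relative problem, in which the measure on the base is prescribed. Li \cite{Li} treats potentials of small oscillation for partially hyperbolic maps with critical points.

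For $s=1$ the theory is far more complete. Uniqueness under $P(\psi)>\sup\psi$ is due to Denker, Urba\'nski and Przytycki \cite{DU2,Pr}. Stochastic laws and analyticity of the pressure are in \cite{DPU,Hay,SUZ}. Inoquio-Renteria and Rivera-Letelier \cite{IR} characterized this inequality, up to passing to an iterate, by Lyapunov exponents. Dobbs \cite{Do}, following Ledrappier \cite{Le}, proved uniqueness among measures of positive exponent. Our aim is to obtain such a theory for all $s$, without (E2), (E3) or the second half of (E1).

The quantity that replaces $\sup\psi+\log s$ is
$$Q(\psi)=\lim_{n\to\infty}\frac1n\log\sum_{|\omega|=n}\ \sup_{[\omega]\cap J(f)}e^{S_n\psi}\ \le\ \sup\psi+\log s.$$
The limit exists by subadditivity. The fiber entropy and the Lyapunov exponent of an invariant probability measure are
$$h_\mu(f|\sigma)=h_\mu(f)-h_{\pi_1\mu}(\sigma),\qquad \chi(\mu)=\int\log|f'|\,d\mu .$$
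Let $E$ be the set of points of $\oc$ with finite backward orbit under $G$. It lies in the exceptional set of every generator of degree at least two. Hence $\#E\le2$, and $f_j^{-1}(E)=E$ for all $j$. Put $X_0=X\setminus(\Sigma\times E)$. We call an ergodic measure $\mu$ \emph{expanding} if $\chi(\mu)>0$ and $\mu(X_0)=1$.

\begin{thm}[Main result]\label{main}
Let $G=\langle f_1,\dots,f_s\rangle$ have a generator of degree at least two, and let $\psi:J(f)\to\mathbb R$ be H\"older continuous.
\begin{enumerate}
\item There is an equilibrium state for $\psi$. At most one ergodic equilibrium state is expanding. An ergodic equilibrium state is expanding if and only if its fiber entropy is positive.
\item The following are equivalent:
\begin{itemize}
\item[(a)] $P(\psi)>Q(\psi)$;
\item[(b)] every ergodic equilibrium state is expanding;
\item[(c)] there is exactly one equilibrium state $\mu_\psi$, and $h_{\mu_\psi}(f|\sigma)>0$.
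\end{itemize}
\end{enumerate}
If these conditions hold, then so do the following statements.
\begin{enumerate}\setcounter{enumi}{2}
\item There is exactly one $\exp(P(\psi)-\psi)$-conformal measure. It is equivalent to $\mu_\psi$, and its support is $J(f)$.
\item The measure $\mu_\psi$ is metrically exact. For each $\alpha\in(0,1]$ there are $C>0$ and $\theta<1$ such that
$$\Big|\int\varphi\cdot g\circ f^n\,d\mu_\psi-\int\varphi\,d\mu_\psi\int g\,d\mu_\psi\Big|\le C\theta^n\|\varphi\|_{C^\alpha}\|g\|_\infty$$
for all $\varphi\in C^\alpha(J(f))$ and all bounded Borel $g$. H\"older observables satisfy the central limit theorem, possibly with zero variance. If $\psi\in C^\alpha(J(f))$, then $P$ is real-analytic near $\psi$ in this space.
\item There is a set $\cZ\subset\oc$ of Hausdorff dimension zero, independent of $\psi$, such that $\frac1n\log\cL_\psi^n\one(x)\to P(\psi)$ for all $x\in J(f)$ with $\pi_2(x)\notin\cZ$. Moreover,
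\begin{equation}\label{Pp}
P^p(\psi)=\max_\mu\Big\{h_\mu(f)+\int(\psi+\log\deg f)\,d\mu\Big\},
\end{equation}
where $\mu$ runs over the invariant probability measures on $J(f)$. Under {\rm(E3)}, $P^p(\psi)=P(\psi)$ and the convergence is uniform on $J(f)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
If every ergodic measure on $J(f)$ has positive Lyapunov exponent, then conditions {\rm(a)--(c)} and statements {\rm(3)--(5)} hold for every H\"older potential.
\end{cor}

\begin{rem}
Theorem \ref{main} contains the main theorem of \cite{SU}. Indeed, (E3) alone gives $P^p(\psi)\le P(\psi)$ by Lemma \ref{E3}, so the hypothesis of \cite{SU} implies (a). Without (E3) one can have $P^p(\psi)>P(\psi)>Q(\psi)$, so the pointwise convergence can fail at some points; see Example \ref{example}.
\end{rem}

\begin{rem}
Condition (a) holds for every H\"older potential depending only on $\omega$, however large its oscillation. In that case Lemma \ref{tree}(b) gives $P(\psi)\ge P_\sigma(\psi+\log\deg f_{\omega_1})$, where $P_\sigma$ is the pressure of the shift. This exceeds $P_\sigma(\psi)=Q(\psi)$, because the Gibbs measure of $\psi$ on $\Sigma$ has full support.
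\end{rem}

\begin{rem}
When $P(\psi)=Q(\psi)$ there is an equilibrium state of zero fiber entropy, and we do not classify such states. Uniqueness can then fail. For $z^2+1/4$, whose Julia set has dimension $t>1$ \cite{Z}, the potential $-t\log|2z|$ has two ergodic equilibrium states: the Dirac mass at $1/2$ and the finite invariant measure of \cite{ADU}.
\end{rem}

Section 2 compares sums over preimages with the pressure. Sections 3 and 4 prove uniqueness by adapting the argument of Ledrappier and Dobbs; see also \cite{SSV} for a random version of that argument. Section 5 proves a spectral gap on a space modeled on Haj\l asz's Sobolev spaces \cite{Haj}. Other spaces were used for a single holomorphic map in \cite{Ru2,MS,BD}, and fractional Sobolev spaces were used for piecewise expanding maps in \cite{Th}. The point here is to take the smoothness slightly below the conformally invariant value. Each preimage then acquires a small positive power of the derivative as a weight, which makes critical multiplicities harmless. Section 6 treats the pointwise pressure.

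\section{Entropy and Pressure}

In this section $Y$ is either $J(f)$ or $X$, and $P_Y,Q_Y$ are the two pressures computed on $Y$. Let $\cC_n$ be the partition into the sets $[\omega]$, $|\omega|=n$. We shall use the following elementary fact several times.
\begin{itemize}
\item[($*$)] If upper semicontinuous functions on a compact space decrease pointwise, then their maxima decrease to the maximum of the limit.
\end{itemize}

\begin{lem}\label{entropy}
{\rm(a)} The function $\mu\mapsto h_\mu(f)$ is upper semicontinuous.

{\rm(b)} For continuous $\psi$, we have $Q_Y(\psi)=\max_\mu\{h_{\pi_1\mu}(\sigma)+\int\psi\,d\mu\}$, the maximum being over invariant probability measures on $Y$.

{\rm(c)} If $\mu$ is ergodic, then $h_\mu(f|\sigma)\le2\max\{\chi(\mu),0\}$. Ergodic measures of positive fiber entropy are expanding, and expanding measures are carried by $J(f)$.
\end{lem}

\begin{proof}
(a) Take disjoint closed intervals $I_1,\dots,I_s\subset(0,1)$ and affine bijections $T_j:I_j\to[0,1]$. View $\oc$ as $S^2\subset\mathbb R^3$. The maps $T_j\times f_j$ on the sets $I_j\times S^2$ extend to a $C^\infty$ self-map of $\mathbb R^4$ that is constant outside a compact set, and hence to one of $S^4$. The map $f$ is conjugate to its restriction to a compact invariant set. For every $C^\infty$ self-map of a compact manifold, entropy is upper semicontinuous \cite{Ne,Bu}.

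(b) Jensen's inequality gives $H_\mu(\cC_n)+\int S_n\psi\,d\mu\le\log\sum_{|\omega|=n}\sup_{[\omega]\cap Y}e^{S_n\psi}$, which proves one direction. For the other, choose a point maximizing $S_n\psi$ in each $[\omega]\cap Y$, and let $\nu_n$ give these points masses proportional to $e^{S_n\psi}$. Then $\nu_n$ gives equality in Jensen's inequality. Since $\cC_1$ consists of clopen sets, Misiurewicz's argument \cite[proof of Theorem 9.10]{W} shows that any limit $\mu$ of $\frac1n\sum_{k<n}f^k_*\nu_n$ satisfies $h_\mu(f,\cC_1)+\int\psi\,d\mu\ge Q_Y(\psi)$. Finally, $h_\mu(f,\cC_1)=h_{\pi_1\mu}(\sigma)$.

(c) We follow Ruelle \cite{Ru1}. Let $\xi_r$ partition $\oc$ into sets of diameter at most $r$, each containing a disc of radius comparable to $r$. Put $\eta=\cC_n\vee\pi_2^{-1}\xi_r$. The $f^n$-image of an atom of $\eta$ meets at most $C\max\{1,\sup|(f^n)'|\}^2$ atoms of $\pi_2^{-1}\xi_r$, the supremum being over the $r$-neighborhood of the atom in the fiber direction. Use $h_\mu(f^n,\eta)\le H_\mu(f^{-n}\eta|\eta)$ and let $r\to0$. This gives
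$$nh_\mu(f)\le H_\mu(\cC_n)+\log C+2\int\log^+|(f^n)'|\,d\mu .$$
Divide by $n$ and apply Birkhoff's theorem to get the inequality. Measures on $\Sigma\times E$ have zero fiber entropy, since $\pi_1$ is at most two-to-one there. If $\chi(\mu)>0$, the derivatives $|(f^n)'(\omega,z)|$ are unbounded almost everywhere, so $z\in J_\omega$ by Marty's criterion.
\end{proof}

\begin{lem}\label{cover}
If $U\subset X$ is open and meets $J(f)$, then $\bigcup_{n\ge0}f^n(U)\supset X_0$.
\end{lem}

\begin{proof}
The set $U$ meets some $\{\omega\}\times J_\omega$. Hence some $f^k(U)$ contains $\Sigma\times V$, where $V$ is an open set on which $G$ is not normal. The complement of $V\cup\bigcup_{g\in G}g(V)$ is backward invariant, and it has at most two points by Montel's theorem. So it lies in $E$.
\end{proof}

\begin{lem}\label{prune}
Let $W\ge0$ and $\varphi$ be continuous on $Y$, with $W\deg f\le e^\varphi$. Put $W_n=\prod_{k<n}W\circ f^k$ and $\Xi_\omega(x)=\sum_{y\in f^{-n}(x)\cap[\omega]}W_n(y)$ for $|\omega|=n$. Then
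$$\limsup_{n\to\infty}\frac1n\log\sum_{|\omega|=n}\sup_{x\in Y}\Xi_\omega(x)\le P_Y(\varphi).$$
\end{lem}

\begin{proof}
Adding an arbitrarily small constant to $\varphi$, we may assume $W\deg f<e^\varphi$. Around the critical points $c$ of each $f_j$ choose disjoint discs $O_{j,c}$. By compactness we can take them so small that $f_j$ is at most $\deg_cf_j$-to-one on $O_{j,c}$, counting multiplicity, and $W\deg_cf_j\le e^\varphi$ on $Y\cap[j]\cap\pi_2^{-1}(O_{j,c})$. There is $\varepsilon\in(0,1)$ such that distinct points with the same $f_j$-image are more than $\varepsilon$ apart unless they lie in the same disc $O_{j,c}$.

We claim that $\Xi_\omega(x)\le\sum_{y\in F}e^{S_n\varphi(y)}$ for some $(n,\varepsilon)$-separated set $F\subset f^{-n}(x)\cap[\omega]$. This is trivial for $n=0$. For $\omega=\omega'j$ we have
$$\Xi_\omega(x)=\sum_{v\in f^{-1}(x)\cap[j]}W(v)\,\Xi_{\omega'}(v).$$
Keep all the points $v$ lying over no disc $O_{j,c}$. Over each disc keep only one point, with the largest term. Then $\Xi_\omega(x)\le\sum_{v\text{ kept}}e^{\varphi(v)}\Xi_{\omega'}(v)$, and the kept points are more than $\varepsilon$ apart. The claim follows by induction.

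Points in different atoms of $\cC_n$ are $(n,\varepsilon)$-separated. So the union over $\omega$ of the sets $F$ is separated, even if $x$ depends on $\omega$. The lemma now follows from the definition of pressure.
\end{proof}

For $t>0$ the weight $W=e^\psi|f'|^t$ vanishes at the critical points, so we may take $\varphi=\psi+t\log L$. Thus
\begin{equation}\label{penal}
\limsup_{n\to\infty}\frac1n\log\sum_{|\omega|=n}\sup_{x\in Y}\sum_{y\in f^{-n}(x)\cap[\omega]}e^{S_n\psi(y)}|(f^n)'(y)|^t\le P_Y(\psi)+t\log L .
\end{equation}

Let $V_n(K)$ be the $e^{-Kn}$-neighborhood of the set of critical values of all $f_\omega$ with $|\omega|=n$. It is a union of at most $2N^n$ discs. Hence
$$\cZ=E\cup\bigcap_{K\ge1}\limsup_{n\to\infty}V_n(K)$$
has Hausdorff dimension zero. For one map, part (b) below is a familiar property of the tree pressure \cite{PRS}.

\begin{lem}\label{tree}
Let $\psi$ be continuous on $Y$. Each of the following sequences has upper exponential growth rate at most $P_Y(\psi)$:
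\begin{itemize}
\item[(a)] $\sup\{\cL_\psi^n\one(x):x\in Y,\ \pi_2(x)\notin V_n(K)\}$, for fixed $K\ge1$;
\item[(b)] $\cL_\psi^n\one(x)$, for $x\in Y$ with $\pi_2(x)\notin\cZ$;
\item[(c)] $\int\cL_\psi^n\one\,d\nu$, for a measure $\nu$ on $Y$ such that $\nu(\pi_2^{-1}B(z,r))\le Cr^\kappa$ for some $C,\kappa>0$ and all $z,r$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z\notin V_n(K)$ and $|\omega|=n$. All inverse branches of $f_\omega$ are defined on $B(z,e^{-Kn})$. Since $f_\omega$ is $L^n$-Lipschitz, each branch omits the disc of radius $L^{-n}$ around a preimage of the antipode of $z$. Rotate the center of that disc to $\infty$ and apply Cauchy's estimate. We get $|f_\omega'(y)|\ge c(Le^K)^{-n}$ for all $y\in f_\omega^{-1}(z)$, with $c>0$ absolute. By \eqref{penal}, the growth rate in (a) is at most $P_Y(\psi)+t(K+2\log L)$ for every $t>0$. This proves (a), and (b) follows.

In (c), the integral over $\pi_2^{-1}V_n(K)$ is at most $2CN^ne^{-K\kappa n}(Ne^{\|\psi\|_\infty})^n$. This is negligible for large $K$, and (a) controls the rest.
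\end{proof}

\section{Inverse Branches}

In this section $\psi$ is H\"older continuous on all of $X$, and $\cL=\cL_\psi$. A nonzero Radon measure $m$ on $X_0$ is \emph{$b$-subconformal} if $\int\cL g\,dm\le e^b\int g\,dm$ for all Borel $g\ge0$. Since $\cL^n\one_B\ge e^{-n\|\psi\|_\infty}\one_{f^n(B)}$, such a measure satisfies
\begin{equation}\label{image}
m(f^n(B))\le e^{n(b+\|\psi\|_\infty)}m(B).
\end{equation}
By Lemma \ref{cover}, for every compact $K\subset X_0$ and every open $U$ meeting $J(f)$,
\begin{equation}\label{harnack}
m(K)\le C\,m(U),
\end{equation}
where $C$ depends only on $K$, $U$, $\psi$ and an upper bound for $b$. In particular $m(U)>0$.

\begin{prop}\label{led}
Let $m$ be $b$-subconformal and let $\mu$ be expanding. Then $h_\mu(f)+\int\psi\,d\mu\le b$. If equality holds, then:
\begin{itemize}
\item[(i)] $\mu$ and $m$ are equivalent;
\item[(ii)] $h_\mu(f|\sigma)>0$;
\item[(iii)] if $m$ is finite and $\cL^*m=e^bm$, then $\liminf_ne^{-nb}\inf_K\cL^n\one>0$ for every compact $K\subset X_0$.
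\end{itemize}
\end{prop}

\begin{proof}
Let $(\hat X,\hat f,\hat\mu)$ be the natural extension. Its points are backward orbits $\hx=(x_0,x_{-1},\dots)$. Write $\pi(\hx)=x_0$ and $z_{-n}=\pi_2(x_{-n})$, and let $\omega^n$ be the word formed by the first $n$ symbols of $x_{-n}$. Put $\chi=\chi(\mu)$ and $\theta=e^{-\chi/2}$.

\emph{Step 1: contracting branches.} By the inverse function theorem with bounded second derivatives, there is $c>0$ with the following property. If $a=|f_j'(y)|>0$, then $f_j$ has an inverse branch on $B(f_j(y),ca^2)$ that sends $f_j(y)$ to $y$ and has derivative at most $e^{\chi/4}/a$.

Put $a_n=|f'|(x_{-n})$. Almost surely $\frac1n\sum_{k=1}^n\log a_k\to\chi$, and so $\frac1n\log a_n\to0$. Hence there are $C,r>0$, depending on $\hx$, such that $\prod_{k=1}^n(e^{\chi/4}/a_k)\le C\theta^n$ and $Cr\theta^n\le ca_{n+1}^2$ for all $n\ge0$. By induction, $f_{\omega^n}$ has an inverse branch $\phi_n$ on $B(z_0,r)$ with $\phi_n(z_0)=z_{-n}$ and $|\phi_n'|\le C\theta^n$.

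Consequently there are a disc $D'$, whose closure misses $E$, and a constant $C_0$ such that the following Borel set $\Lambda'$ has positive measure: it consists of all $\hx$ with $z_0\in D'$ for which every $\phi_n$ exists on $D'$ and satisfies $|\phi_n'|\le C_0\theta^n$ there. Take $a\in D'$ in the support of the distribution of $z_0$ under $\hat\mu|_{\Lambda'}$. Choose a small disc $D=B(a,r)$ with $B(a,(1+2C_0)r)\subset D'$ and
\begin{equation}\label{BC}
\sum_n\mu\{x:d(\pi_2(x),\partial D)<\theta^{n/2}\}<\infty .
\end{equation}
By Fubini's theorem, almost every small $r$ works. Put $\Lambda=\{\hx\in\Lambda':z_0\in D\}$, so that $\hat\mu(\Lambda)>0$.

For $\hx\in\Lambda$ define $\Phi_n^{\hx}(\tau,z)=(\omega^n\tau,\phi_n(z))$ on $\Sigma\times D'$. The diameters of the sets $\Phi_n^{\hx}(\Sigma\times D)$ decay exponentially, uniformly in $\hx$. The \emph{plaque} of $\hx$ is the set of backward orbits $\hy=(\Phi_n^{\hx}y)_{n\ge0}$ with $y\in\Sigma\times D$. The plaques partition $\Lambda$, and $\pi$ is injective on each of them. If $\phi_n(D)$ meets $D$, then it lies in $D'$. So uniqueness of inverse branches gives
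\begin{equation}\label{comp}
\Phi^{\hx}_{n+k}=\Phi_k^{\hat f^{-n}\hx}\circ\Phi_n^{\hx}\ \text{ on }\Sigma\times D,\quad\text{whenever }\hx,\hat f^{-n}\hx\in\Lambda .
\end{equation}

\emph{Step 2: an increasing partition.} Consider the points $\hx\in\Lambda$ whose past visits $\Lambda$ infinitely often. Let $\xi(\hx)$ consist of the points of the plaque of $\hx$ whose pasts visit $\Lambda$ at exactly the same times. Put $\Omega(\hx)=\pi(\xi(\hx))$.

For almost every $\hx\in\Lambda$, \eqref{BC} and the Borel-Cantelli lemma give a disc $V\subset D$ around $z_0$ such that no $\phi_n(V)$ meets $\partial D$. For $y\in\Sigma\times V$ we then have $y_{-n}\in\Sigma\times D$ if and only if $x_{-n}\in\Sigma\times D$. By \eqref{comp}, applied to both $\hx$ and $\hy$, we get $\hat f^{-n}\hy\in\Lambda$ if and only if $\hat f^{-n}\hx\in\Lambda$. Thus
\begin{equation}\label{nbhd}
\Omega(\hx)\supset\Sigma\times V\ni x_0 .
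\end{equation}

Let $T$ be the first return map of $\hat f$ to $\Lambda$, with the normalized measure $\hat\mu_\Lambda$, and let $t_k$ be the $k$-th return time. Partition $\Lambda$ according to the value of $t_1(\hx)$ and the map $\Phi^{T\hx}_{t_1(\hx)}$, and call this partition $\cP$. It has finite entropy, because $t_1$ is integrable and there are at most $N^n$ branches of length $n$. By \eqref{comp}, $\xi=\bigvee_{k\ge1}T^k\cP$.

Each atom of $\xi$ contains countably many atoms of $T^{-k}\xi$. The one containing $\hx$ projects onto
$$\Omega_k(\hx)=\Phi^{T^k\hx}_{t_k(\hx)}\big(\Omega(T^k\hx)\big)\subset\Omega(\hx).$$
The diameters of these sets tend to zero uniformly, so $\cP$ is a two-sided generator for $T$. Let $\nu_{\hx}$ be the projection by $\pi$ of the conditional measure of $\hat\mu$ on $\xi(\hx)$. Abramov's formula gives
\begin{equation}\label{abr}
\frac{k\,h_\mu(f)}{\hat\mu(\Lambda)}=H(T^{-k}\xi\,|\,\xi)=-\int\log\nu_{\hx}(\Omega_k(\hx))\,d\hat\mu_\Lambda .
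\end{equation}

\emph{Step 3: the inequality.} Put
$$\Delta(\hx,y)=\exp\sum_{n\ge1}\big(\psi(\Phi_n^{\hx}y)-\psi(x_{-n})\big),\qquad Z(\hx)=\int_{\Omega(\hx)}\Delta(\hx,y)\,dm(y).$$
By H\"older continuity, $\Delta$ is bounded away from $0$ and $\infty$. Since $x_0\in J(f)$ almost surely, \eqref{nbhd} and \eqref{harnack} show that $0<Z<\infty$ almost everywhere. The probability measure $\rho_{\hx}=Z(\hx)^{-1}\Delta(\hx,\cdot)\,m|_{\Omega(\hx)}$ depends only on the atom $\xi(\hx)$.

Let $n=t_k(\hx)$ and $\Phi=\Phi_n^{T^k\hx}$. For $y\in\Omega(T^k\hx)$ we have
$$e^{S_n\psi(\Phi y)}\Delta(\hx,\Phi y)=e^{S_n\psi(x_0)}\Delta(T^k\hx,y).$$
Apply subconformality $n$ times to the function $\one_{\Omega_k(\hx)}\Delta(\hx,\cdot)$. This gives $Z(\hx)\rho_{\hx}(\Omega_k(\hx))\ge e^{S_n\psi(x_0)-nb}Z(T^k\hx)$, that is,
$$0\le-\log\rho_{\hx}(\Omega_k(\hx))\le nb-S_n\psi(x_0)+\log Z(\hx)-\log Z(T^k\hx).$$
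The coboundary on the right is bounded below by an integrable function. Truncating $\log Z$ and using Fatou's lemma and dominated convergence, we see that its integral is zero. By \eqref{abr}, Jensen's inequality on each atom of $\xi$, and Kac's formula,
$$\frac{k\,h_\mu(f)}{\hat\mu(\Lambda)}\le-\int\log\rho_{\hx}(\Omega_k(\hx))\,d\hat\mu_\Lambda\le\frac{k\,(b-\int\psi\,d\mu)}{\hat\mu(\Lambda)}.$$
This is the asserted inequality.

\emph{Step 4: the case of equality.} Now Jensen's inequality is an equality. So for almost every $\hx$ and every $k$, the measures $\nu_{\hx}$ and $\rho_{\hx}$ give the same mass to each of the disjoint sets $\Omega_k$ in $\Omega(\hx)$. Their diameters tend to zero, so $\nu_{\hx}=\rho_{\hx}$. Therefore
$$\pi_*(\hat\mu|_\Lambda)=\int_\Lambda\rho_{\hx}\,d\hat\mu\ll m.$$
By \eqref{nbhd} and countability, there is a disc $V$ such that $x_0\in U:=\Sigma\times V\subset\Omega(\hx)$ for a set of $\hx$ of positive measure. The set $U$ meets $J(f)$. For these $\hx$ the measure $\nu_{\hx}$ is equivalent to $m$ on $U$. In particular $m|_U\ll\mu$.

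(i) Let $B\subset X_0$. If $\mu(B)=0$, then $m(U\cap f^{-n}(B))=0$, so $m(f^n(U)\cap B)=0$ by \eqref{image}. Lemma \ref{cover} gives $m(B)=0$. Conversely, if $m(B)=0$, then $m(f^n(B))=0$, so $\hat\mu(\hat f^{-n}\Lambda\cap\pi^{-1}B)=0$ for all $n\ge0$. Ergodicity gives $\mu(B)=0$.

(ii) Let $\deg f_j\ge2$. By Lemma \ref{cover}, $g(V)$ meets the Julia set $J(f_j)$ for some $g\in G$. Hence $f_j^k(g(V))\supset J(f_j)$ for large $k$. Applying $f_j$ once more, we obtain a word $\omega$, of length $n$ say, and two distinct points of $V$ with the same $f_\omega$-image in $J(f_j)$. Take disjoint neighborhoods $V_1,V_2\subset V$ of these points. The open set $O=\Sigma\times(f_\omega(V_1)\cap f_\omega(V_2))$ meets $J(f)$, so $m(O)>0$.

Suppose that $h_\mu(f|\sigma)=0$. Let $\mathcal W$ be the $\sigma$-algebra on $\hat X$ generated by the two-sided symbol sequence. By the Abramov-Rokhlin formula, $H(\eta\,|\,\mathcal W\vee\bigvee_{k\ge1}\hat f^{-nk}\eta)=0$ for every finite partition $\eta$ of $X$, lifted to $\hat X$. So on a set $\hat X_1$ of full measure, $x_0$ is a function of the two-sided symbol sequence and of $f^n(x_0)$.

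Choose one of the plaques above such that $B=\{y\in U:\hy\notin\hat X_1\}$ is $m$-null. By \eqref{image}, there is a point in $O\setminus f^n(B)$. It has $f^n$-preimages $y_i\in[\omega]\cap(\Sigma\times V_i)$, $i=1,2$, and neither is in $B$. The points $\hy_1,\hy_2\in\hat X_1$ have the same two-sided symbol sequence, and $f^n(y_1)=f^n(y_2)$. Since $y_1\ne y_2$, this is a contradiction.

(iii) Let $B_n$ be the union of the sets $\Phi(\Sigma\times D)$, where $\Phi$ runs over the distinct maps $\Phi_n^{\hx}$, $\hx\in\Lambda$. Then $\mu(B_n)\ge\hat\mu(\Lambda)$. Since $\mu\ll m$, we have $\inf_nm(B_n)>0$. By bounded distortion, for every $y\in\Sigma\times D$,
$$m(B_n)=e^{-nb}\sum_\Phi\int_{\Sigma\times D}e^{S_n\psi\circ\Phi}\,dm\le Ce^{-nb}\cL^n\one(y).$$
This proves the bound on $\Sigma\times D$. It passes to $K$, because finitely many of the sets $f^k(\Sigma\times D)$ cover $K$, and $\cL^{n+k}\one(f^ky)\ge e^{-k\|\psi\|_\infty}\cL^n\one(y)$.
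\end{proof}

\section{Equilibrium States}

Let $\psi$ be H\"older continuous on $J(f)$, and extend it to a H\"older function on $X$. The next lemma uses Patterson's construction. As in \cite{GPRR}, we normalize away from the exceptional set and allow infinite total mass.

\begin{lem}\label{patterson}
There is a $P(\psi)$-subconformal measure.
\end{lem}

\begin{proof}
The Julia set of a rational map of degree at least two has positive Hausdorff dimension \cite{Ga}. So there is $x\in J(f)$ with $\pi_2(x)\notin\cZ$. For $b>P(\psi)$, the measure $\sum_{n\ge0}e^{-nb}(\cL_\psi^*)^n\delta_x$ is finite by Lemma \ref{tree}(b) with $Y=J(f)$. It is clearly $b$-subconformal.

Fix an open set $U_0$ that meets $J(f)$ and has compact closure in $X_0$. Normalize these measures to give $U_0$ mass one. By \eqref{harnack}, they are uniformly bounded on compact subsets of $X_0$ as $b\downarrow P(\psi)$. A vague limit $m$ satisfies $m(\overline{U_0})\ge1$. Since $\cL_\psi$ preserves $C_c(X_0)$, the limit is $P(\psi)$-subconformal.
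\end{proof}

\begin{thm}\label{unique}
Statements {\rm(1)} and {\rm(2)} of Theorem \ref{main} hold.
\end{thm}

\begin{proof}
Existence follows from Lemma \ref{entropy}(a). By Proposition \ref{led}, every expanding equilibrium state has positive fiber entropy and is equivalent to the measure of Lemma \ref{patterson}. Two equivalent ergodic measures coincide. Together with Lemma \ref{entropy}(c), this proves (1).

If an equilibrium state has zero fiber entropy, then $P(\psi)\le Q(\psi)$ by Lemma \ref{entropy}(b). So (a) implies (b). Almost all ergodic components of an equilibrium state are equilibrium states, so (b) implies (c) by (1). Finally, if $P(\psi)\le Q(\psi)$, a maximizing measure in Lemma \ref{entropy}(b) is an equilibrium state of zero fiber entropy. So (c) implies (a).
\end{proof}

\section{Perron-Frobenius Operators and Conformal Measures}

Assume now that $\psi$ is $\alpha$-H\"older on $J(f)$ and that $P:=P(\psi)>Q(\psi)$. Write $\mu=\mu_\psi$. Take an $\alpha$-H\"older extension of $\psi$ to $X$ and subtract $K\,d(\cdot,J(f))$ from it. By Lemma \ref{entropy}(b) and ($*$), the value of $Q_X$ on the resulting function tends to $Q(\psi)$ as $K\to\infty$. Fix $K$ so large that this value, denoted $Q$, is less than $P$. We keep the name $\psi$ for this extension and put $\cL=\cL_\psi$. Ergodic measures not carried by $J(f)$ have zero fiber entropy, so $P_X(\psi)=P$.

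Choose $\delta\in(0,1)$ and then $p>2/\alpha$ such that
\begin{equation}\label{param}
\delta\log L<P-Q,\qquad \frac2p\log L<\alpha\log2 .
\end{equation}
Put $p'=p/(p-1)$ and $\beta=(2-\delta)/p<\alpha$. Let $\|\cdot\|_p$ be the norm of $L^p(A)$. A \emph{gradient} of $v\in C(\oc)$ is a Borel function $\gamma:\oc\to[0,\infty]$ such that
$$|v(z)-v(z')|\le d(z,z')^\beta\big(\gamma(z)+\gamma(z')\big)\qquad(z\ne z').$$
Let $[v]$ be the infimum of $\|\gamma\|_p$ over all gradients of $v$.

Let $g$ be a non-constant rational map and $w\ge0$ a bounded Borel function. For $t>0$ put
$$\cM v(z)=\sum_{g(y)=z}w(y)v(y),\qquad\Gamma(w,t)=\sup_z\Big(\sum_{g(y)=z}\big(w(y)|g'(y)|^{t/p}\big)^{p'}\Big)^{1/p'}.$$
H\"older's inequality and the formula $\int\sum_{g(y)=z}|g'(y)|^{-2}|v(y)|^p\,dA(z)=\|v\|_p^p$ give
\begin{equation}\label{area}
\big\|\cM\big(|g'|^{(t-2)/p}v\big)\big\|_p\le\Gamma(w,t)\|v\|_p .
\end{equation}

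\begin{lem}\label{fiber}
If $\log w$ is $\alpha$-H\"older, then $[\cM v]\le6\,\Gamma(w,\delta)[v]+C\|v\|_p$. The constant $C$ is uniform when $g$ is fixed and $\|\log w\|_{C^\alpha}$ is bounded.
\end{lem}

\begin{proof}
We first match the preimages of nearby points. Over a small disc, $g$ has the form $\zeta\mapsto\zeta^k$ in conformal coordinates on each component of the preimage. Match the $k$-th roots of two points bijectively, so that the arguments of matched roots $\zeta,\zeta'$ differ by at most $\pi/k$. The polynomial $(1-\eta^k)/(1-\eta)$ has no zero in the sector $|\eta|\le1$, $|\arg\eta|\le\pi/k$. Hence
$$\max\{|\zeta|,|\zeta'|\}^{k-1}|\zeta-\zeta'|\le C|\zeta^k-\zeta'^k|.$$
By compactness there is $k_0\ge2$, depending only on $g$, such that for all sufficiently close $z,z'$ the preimages can be matched, with multiplicity, so that
$$\max\{|g'(y)|,|g'(y')|\}\,d(y,y')\le k_0\,d(z,z').$$
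Moreover $d(y,y')\to0$ uniformly as $d(z,z')\to0$.

Since $\delta>0$, the critical points have an open neighborhood $O$ so small that $k_0\Gamma(\one_Ow,\delta)\le\Gamma(w,\delta)$. Let $\kappa=k_0$ on $O$ and $\kappa=2$ elsewhere. Then $\Gamma(\kappa w,\delta)\le3\Gamma(w,\delta)$. Outside $O$ the derivative is bounded below. So there is $r>0$ such that, when $d(z,z')<r$, every matched pair satisfies
$$|g'(y)|\,d(y,y')\le\kappa(y)\,d(z,z'),\qquad w(y)\le2w(y'),$$
and the same inequalities with $y$ and $y'$ interchanged.

Let $\gamma$ be a gradient of $v$, and put $H=2\gamma+C|v|$ with $C$ large. For matched pairs,
$$|w(y)v(y)-w(y')v(y')|\le d(y,y')^\beta\big(w(y)H(y)+w(y')H(y')\big).$$
Therefore the function
$$\cM\big(\kappa|g'|^{-\beta}H\big)+r^{-\beta}|\cM v|,$$
taken to be $\infty$ at the critical values, is a gradient of $\cM v$. Its second term takes care of pairs with $d(z,z')\ge r$. Apply \eqref{area} to the first term with the weight $\kappa w$ and $t=\delta$, and to the second with $t=2$. All the choices are uniform in $w$ as stated.
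\end{proof}

For $u\in C(X)$ write $u_\tau=u(\tau,\cdot)$, and put
$$|u|_0=\sup_\tau\|u_\tau\|_p,\qquad|u|_1=\sup_\tau[u_\tau],\qquad|u|_2=\sup_{\tau\ne\tau'}\frac{\|u_\tau-u_{\tau'}\|_p}{d(\tau,\tau')^\alpha}.$$
Let $\cB_0$ be the space of complex $u\in C(X)$ with $\|u\|:=|u|_0+|u|_1+|u|_2<\infty$, and let $\cB$ be its completion. Directly from the definitions, $\one\in\cB_0$, $\|\,|u|\,\|\le\|u\|$, and
\begin{equation}\label{mult}
\|\varphi u\|\le C\|\varphi\|_{C^\alpha}\|u\| .
\end{equation}
In particular $\cB_0$ contains $C^\alpha(X)$ and is uniformly dense in $C(X)$.

\begin{lem}\label{LY}
The operator $\cL$ is bounded on $\cB$. There is $R<e^P$ such that, for all large $n$, the image of the unit ball under $\cL^n$ is covered by finitely many sets of diameter at most $3R^n$.
\end{lem}

\begin{proof}
We have $(\cL^nu)_\tau=\sum_{|\omega|=n}\cM_{\omega,\tau}u_{\omega\tau}$, where $\cM_{\omega,\tau}$ is defined by $g=f_\omega$ and $w_{\omega\tau}=e^{S_n\psi(\omega\tau,\cdot)}$. Put $\Gamma_n(t)=\sum_{|\omega|=n}\sup_\tau\Gamma(w_{\omega\tau},t)$. Note that $d(\omega\tau,\omega\tau')=2^{-n}d(\tau,\tau')$ and $|w_{\omega\tau}-w_{\omega\tau'}|\le C_nd(\tau,\tau')^\alpha$. So \eqref{area} and Lemma \ref{fiber} give
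\begin{align*}
|\cL^nu|_0&\le\Gamma_n(2)|u|_0,\\
|\cL^nu|_1&\le6\,\Gamma_n(\delta)|u|_1+C_n|u|_0,\\
|\cL^nu|_2&\le2^{-\alpha n}\Gamma_n(2)|u|_2+C_n|u|_0 .
\end{align*}
In particular $\cL$ is bounded.

Let $M_\omega=\sup_{[\omega]}e^{S_n\psi}$. Let $\Xi_\omega$ be the term of index $\omega$ in \eqref{penal}, with $Y=X$ and with $tp'/p$ in place of $t$. Then $\Gamma(w_{\omega\tau},t)\le M_\omega^{1/p}\,\Xi_\omega^{1/p'}$. H\"older's inequality gives $\Gamma_n(t)\le(\sum_\omega M_\omega)^{1/p}(\sum_\omega\Xi_\omega)^{1/p'}$. Hence
$$\limsup_{n\to\infty}\frac1n\log\Gamma_n(t)\le P-\frac{P-Q-t\log L}{p}.$$
By \eqref{param} there is $R<e^P$ such that, for all large $n$,
\begin{equation}\label{LYineq}
\|\cL^nu\|\le R^n\|u\|+C_n|u|_0 .
\end{equation}

We conclude as in \cite{He}. Let $\mathcal A_rv(z)$ be the mean of $v$ over $B(z,r)$. The operator $\mathcal A_r$ is a compact contraction of $L^p(A)$, and $\|v-\mathcal A_rv\|_p\le2r^\beta[v]$. So the set $\{\|v\|_p+[v]\le1\}$ is totally bounded in $L^p(A)$. By the Arzel\`a-Ascoli theorem on $\Sigma$, the unit ball of $\cB_0$ is totally bounded for $|\cdot|_0$. Cover it by finitely many subsets of $|\cdot|_0$-diameter at most $R^n/C_n$, apply \eqref{LYineq}, and pass to closures.
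\end{proof}

By Nussbaum's formula \cite{Nu}, the covering property in Lemma \ref{LY} implies that the essential spectral radius is at most $R$. That is, the spectrum in $\{|\zeta|>R\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

\begin{prop}\label{conf}
There is a probability measure $m$ on $X$ with $\cL^*m=e^Pm$ and
\begin{equation}\label{trace}
\int|u|\,dm\le C\|u\|\quad(u\in\cB_0),\qquad m(\Sigma\times B(z,r))\le Cr^{\delta/p}.
\end{equation}
It is equivalent to $\mu$, its support is $J(f)$, and it is the only $\exp(P-\psi)$-conformal measure.
\end{prop}

\begin{proof}
Fix $\tau\in\Sigma$ and let $\ell=\delta_\tau\times A$. This measure defines an element of $\cB^*$. Put $b_0=\limsup\frac1n\log\ell(\cL^n\one)$. Lemma \ref{tree}(c) gives $b_0\le P$. For $b>b_0$ the measure $\sum_ne^{-nb}(\cL^*)^n\ell$ is $b$-subconformal, so $P\le b$ by Proposition \ref{led} applied to $\mu$. Thus $b_0=P$.

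The $\cB^*$-valued function $F(\zeta)=\ell\circ(\zeta-\cL)^{-1}$ is meromorphic in $\{|\zeta|>R\}$. For $u\in\cB_0$ and $|\zeta|>e^P$, analytic continuation gives
$$F(\zeta)u=\sum_{n\ge0}\zeta^{-n-1}\ell(\cL^nu).$$
By Pringsheim's theorem, applied with $u=\one$, the point $e^P$ is a pole of $F$. Let $k$ be its order and put $m=\lim_{\zeta\downarrow e^P}(\zeta-e^P)^kF(\zeta)$, a nonzero element of $\cB^*$.

On $\cB_0$ this functional is positive and satisfies $|m(u)|\le m(\one)\|u\|_\infty$. So $m(\one)>0$, and after normalization $m$ is given by a probability measure. The identity $F(\zeta)\cL=\zeta F(\zeta)-\ell$ gives $\cL^*m=e^Pm$. The first bound in \eqref{trace} follows from $\|\,|u|\,\|\le\|u\|$. For the second, apply the first to $u=\max\{0,\min\{1,2-d(\pi_2(\cdot),z)/r\}\}$, whose fibers have the gradient $r^{-\beta}\one_{B(z,2r)}$.

Thus $\pi_2m$ has no atoms, and $m$ is carried by $X_0$. By Proposition \ref{led}(i) and \eqref{harnack}, $m$ is equivalent to $\mu$ and has support $J(f)$. For a measure on $J(f)$ whose $\pi_2$-image has no atoms, multiplicities play no role, so conformality is equivalent to $\cL^*m=e^Pm$. Hence $m$ is conformal.

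Let $m'$ be any conformal measure. Since $f^n$ is injective on $[\omega]\cap(\Sigma\times\{z\})$ when $|\omega|=n$, we have
$$m'(\Sigma\times\{z\})\le e^{-nP}\sum_{|\omega|=n}M_\omega\longrightarrow0 .$$
So $\cL^*m'=e^Pm'$, and $m'$ is equivalent to $\mu$ by Proposition \ref{led}(i). Put $q=dm'/dm$. For Borel $g\ge0$,
$$\int gq\,dm=e^{-P}\int(\cL g)\,q\,dm=\int g\cdot(q\circ f)\,dm .$$
Hence $q\circ f=q$ almost everywhere, and $q=1$ by the ergodicity of $\mu$.
\end{proof}

By \eqref{trace} there is a bounded map $\cB\to L^1(m)$ extending the natural one on $\cB_0$. Let $\cB_m$ be its image, with the quotient norm. This Banach space is dense in $L^1(m)$. The operator $\cL_0=e^{-P}\cL$ is a contraction of $L^1(m)$ and is bounded on $\cB_m$. Put $h=d\mu/dm$, which is positive $m$-almost everywhere.

\begin{thm}\label{gap}
We have $h\in\cB_m$, and there are $C>0$ and $\theta<1$ such that
$$\Big\|\cL_0^nu-h\int u\,dm\Big\|_{\cB_m}\le C\theta^n\|u\|_{\cB_m}.$$
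\end{thm}

\begin{proof}
The covering property of Lemma \ref{LY} passes to the quotient. So $\cL_0$ has essential spectral radius less than $1$ on $\cB_m$. Since $\cL_0$ contracts $L^1(m)$, it has no eigenvalue outside the closed unit disc and no nontrivial Jordan block on the unit circle. In particular it is power bounded on $\cB_m$. The number $1$ is an eigenvalue, because $\cL_0^*m=m$. It remains to show that if $\cL_0u=\lambda u$ with $|\lambda|=1$ and $u\neq0$, then $u/h$ is constant.

Let $\mathcal F$ be the Borel $\sigma$-algebra. For $v\in L^1(\mu)$,
\begin{equation}\label{condexp}
\mathbb E_\mu(v\,|\,f^{-n}\mathcal F)=\big(\cL_0^n(vh)/h\big)\circ f^n .
\end{equation}
We have $|u|\le\cL_0|u|$, and both sides have the same integral. So the measure $|u|m$ is invariant. By ergodicity, $v=u/h$ has constant modulus. Now \eqref{condexp} shows that the orthogonal projection of $v$ onto $L^2(f^{-1}\mathcal F)$ is $\lambda\,v\circ f$, which has the same norm as $v$. Hence $v=\lambda\,v\circ f$, and so $\cL_0(v^kh)=\lambda^kv^kh$ in $L^1(m)$ for every $k\ge1$.

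If $\lambda^k$ were not in the spectrum on $\cB_m$, the averages $\frac1n\sum_{j<n}\lambda^{-kj}\cL_0^j$ would tend to zero on $\cB_m$. By density they would tend to zero strongly on $L^1(m)$, which is false at $v^kh$. The spectrum on the unit circle is finite, so $\lambda^k=1$ for some $k\ge1$. Then $v\circ f^k=v$.

The map $f^k$ is the skew product of the generators $f_\omega$, $|\omega|=k$, and it has the same Julia set. The two pressures of $S_k\psi$ for this system are $kP$ and $kQ(\psi)$. By Theorem \ref{unique}, $\mu$ is the only equilibrium state of $(f^k,S_k\psi)$, so it is ergodic for $f^k$. Thus $v$ is constant.
\end{proof}

\begin{cor}\label{stat}
Statement {\rm(4)} of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
We may decrease $\alpha$, so it suffices to consider $\varphi\in C^\alpha(J(f))$. Such a function extends to $X$ with comparable norm. By \eqref{mult}, multiplication by $\varphi$ has norm at most $C\|\varphi\|_{C^\alpha}$ on $\cB_m$. If $\int\varphi\,d\mu=0$, then Theorem \ref{gap} and \eqref{condexp} give
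$$\|\mathbb E_\mu(\varphi\,|\,f^{-n}\mathcal F)\|_{L^1(\mu)}\le C\theta^n\|\varphi\|_{C^\alpha}.$$
This gives the decay of correlations and, by density, exactness. Since $\varphi$ is bounded, the $L^2$ norms of these conditional expectations are summable. By Gordin's theorem \cite{Go}, this summability implies that $S_n\varphi/\sqrt n$ converges in law to a centered normal distribution, possibly degenerate.

The operator $\cL_{\psi+\varphi}u=\cL(e^\varphi u)$ on $\cB_m$ depends analytically on $\varphi$. By Theorem \ref{gap} and perturbation theory \cite{Ka}, for small $\varphi$ it has a simple dominant eigenvalue $\lambda(\varphi)$, analytic in $\varphi$, and
$$\int\cL_{\psi+\varphi}^n\one\,dm=\lambda(\varphi)^n\big(c(\varphi)+o(1)\big),\qquad c(\varphi)\ne0 .$$
Let $\varphi$ be real and small. Then $\lambda(\varphi)>0$, and $P(\psi+\varphi)>Q(\psi+\varphi)$ because both pressures are continuous. Lemma \ref{tree}(c) with $Y=J(f)$, together with \eqref{trace}, gives $\log\lambda(\varphi)\le P(\psi+\varphi)$. Propositions \ref{conf} and \ref{led}(iii), applied to $\psi+\varphi$, give the reverse inequality. So $P(\psi+\varphi)=\log\lambda(\varphi)$ is analytic.
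\end{proof}

\section{Pointwise Pressure}

Let $P^*(\psi)$ denote the right side of \eqref{Pp}. The function $\log\deg f$ is bounded and upper semicontinuous, so the maximum is attained. By the ergodic decomposition it is attained at an ergodic measure.

\begin{lem}\label{E3}
For every continuous $\psi$ on $J(f)$,
$$\limsup_{n\to\infty}\frac1n\log\sup_{J(f)}\cL_\psi^n\one\le P^*(\psi).$$
Under {\rm(E3)} we have $P^*(\psi)=P(\psi)$ and $J(f)\subset X_0$.
\end{lem}

\begin{proof}
Take continuous functions $\varphi_k\downarrow\log\deg f$. Lemma \ref{prune} with $W=e^\psi$ bounds the left side by $P(\psi+\varphi_k)$. This tends to $P^*(\psi)$ by Lemma \ref{entropy}(a) and ($*$).

Suppose that $(\tau,c)\in J(f)$ and that $c$ is a superattracting fixed point of some $f_\omega$. Then $(\omega^k\tau,c)\in J(f)$ for all $k$, so $(\omega^\infty,c)\in J(f)$, and (E3) fails. This situation occurs if $J(f)$ meets $\Sigma\times E$, since points of $E$ are superattracting fixed points of $f_j^2$ when $\deg f_j\ge2$. By Poincar\'e recurrence, it also occurs if an invariant measure on $J(f)$ charges $[j]\cap(\Sigma\times\{c\})$, with $c$ critical for $f_j$. So under (E3) neither happens, and $\int\log\deg f\,d\mu=0$ for every invariant $\mu$ on $J(f)$.
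\end{proof}

\begin{prop}\label{pointwise}
Statement {\rm(5)} of Theorem \ref{main} holds when $P(\psi)>Q(\psi)$.
\end{prop}

\begin{proof}
By Propositions \ref{conf} and \ref{led}(iii), $\liminf\frac1n\log\cL_\psi^n\one\ge P(\psi)$, uniformly on compact subsets of $J(f)\cap X_0$. With Lemma \ref{tree}(b) this gives the convergence off $\cZ$. With Lemma \ref{E3} it gives the assertions under (E3). We also obtain $P(\psi)\le P^p(\psi)\le P^*(\psi)$.

Let $\nu$ be an ergodic measure attaining $P^*(\psi)$. If $\nu$ does not charge the critical set, then $P^*(\psi)\le P(\psi)$ and we are done. Otherwise $\nu(\Sigma\times\{a\})>0$ for some $a$. Also $\chi(\nu)=-\infty$, so $h_\nu(f)=h_{\pi_1\nu}(\sigma)$ by Lemma \ref{entropy}(c).

Fix $(\tau,a)\in J(f)$ and $\varepsilon>0$, and put $\psi^*=\psi+\log\deg f$. The set $f^{-n}(\Sigma\times\{a\})$ has positive measure independent of $n$. By the Shannon-McMillan-Breiman and Birkhoff theorems, for large $n$ there are at least $e^{n(h_\nu(f)-\varepsilon)}$ words $\omega$ of length $n$ for which some $(\omega\tau',y)\in J(f)$ satisfies
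$$f_\omega(y)=a,\qquad S_n\psi^*(\omega\tau',y)\ge n\Big(\int\psi^*d\nu-\varepsilon\Big).$$
Replacing $\tau'$ by $\tau$ changes $S_n\psi$ by a bounded amount and leaves the local degrees unchanged. The point $(\omega\tau,y)$ is an $f^n$-preimage of $(\tau,a)$ of multiplicity $\exp S_n(\log\deg f)$. Hence $\cL_\psi^n\one(\tau,a)\ge ce^{n(P^*(\psi)-2\varepsilon)}$, which proves \eqref{Pp}.
\end{proof}

\begin{ex}\label{example}
Let $f_1(z)=z^2$ and $f_2(z)=z^2-2$. Since $0\in J(f_2)$, the points $(1^k2^\infty,0)$ lie in $J(f)$, and so does their limit $(1^\infty,0)$. Take a Lipschitz function $\varphi:\oc\to[0,\frac12\log2]$ that vanishes on the unit circle and has $\varphi(0)=\frac12\log2$. Put $\psi_a=\varphi\circ\pi_2-a\one_{[2]}$.

By ($*$), as $a\to\infty$ the pressure $P(\psi_a)$ decreases to the maximum of $h_\mu(f)+\int\varphi\circ\pi_2\,d\mu$ over invariant measures on the fiber of $1^\infty$. This maximum is $\log2$. On the other hand, $Q(\psi_a)\le\log(1+e^{-a})+\frac12\log2$, and the point $(1^\infty,0)$ gives $P^p(\psi_a)\ge\frac32\log2$. So for large $a$,
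$$Q(\psi_a)<P(\psi_a)<P^p(\psi_a).$$
Here (E3) fails and $P(\psi_a)<\sup\psi_a+\log s$, yet all of Theorem \ref{main} applies.
\end{ex}

\begin{proof}[Proof of the main result, Theorem \ref{main}]
Statements (1) and (2) are Theorem \ref{unique}. Statement (3) is contained in Proposition \ref{conf}, statement (4) is Corollary \ref{stat}, and statement (5) is Proposition \ref{pointwise}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis implies (E3), so $J(f)\subset X_0$ by Lemma \ref{E3}. Every ergodic measure on $J(f)$ is therefore expanding, and condition (b) holds for every H\"older potential.
\end{proof}

\end{document}
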